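# Two Clusters or Two Stripes: Excluded Area Selects the Shape of the Onsager–Kraichnan Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The negative-temperature states of quantum vortices in a periodic box have been surveyed by sampling a microcanonical ensemble with a minimum vortex separation. We solve this ensemble asymptotically, with proofs and without a mean-field assumption. The solution holds for $N\to\infty$ vortices at fixed packing fraction $\eta\le0.18$ and energies per vortex $1\ll E\ll N$. The energy always condenses at the box scale, but the condensate is not always a pair of clusters. Its shape is decided by the reduced compressibility $S$ of a hard-disc fluid: two clusters form if $S>2/3$, and two stripes if $S<2/3$. We prove that the first case holds for $\eta<1/12$ and the second for $1/8\le\eta\le3/20$. The shape is selected at $E\sim\sqrt N$, where we obtain its exact limiting distribution.

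---

Onsager explained the large eddies of two-dimensional (2D) flow as negative-temperature states of point vortices [1]. Kraichnan described the same ordering as a condensation of energy in the lowest Fourier modes [2]. Billam, Reeves, Anderson and Bradley [3] brought both ideas to a 2D superfluid by mapping Gross–Pitaevskii vortices in a periodic box to point vortices kept a minimum distance apart. Sampling this ensemble for $N=384$, they found an *Onsager–Kraichnan condensate* (OKC) consisting of two giant clusters of opposite sign. Such clusters have since been analyzed in traps [4,5] and observed in atomic gases [6].

Theory has advanced along two lines. The first treats the Fourier modes of coreless vortices as Gaussian, which gives the density of states and the spectrum at fixed energy per vortex [7,8]. Rigorous Gaussian limits are known for canonical ensembles at positive and small negative inverse temperature [9]. The four lowest modes of a square box are degenerate at this order, so the shape of the condensate is left undecided.

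The second line starts from a coarse-grained entropy. Yin, Montgomery and Clercx [10] found numerically that a three-level patch entropy favors stripes when the patches are large. Bouchet and Simonnet [11] traced the choice between clusters and stripes to the sign of a quartic term in a given entropy functional. These works are the closest to ours, and the quartic mechanism is theirs. They do not start from the $N$-vortex ensemble, in which the vortices form a correlated continuum fluid.

This letter derives the OKC from that ensemble. We obtain the entropy to the order that lifts the degeneracy, identify the deciding coefficient as a compressibility, and prove that it takes both signs. The two-cluster picture of Ref. [3] is thereby established at low vortex density and shown to fail at higher density. To our knowledge, the criterion, the crossover law and the proof of a striped phase are new.

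Place $N=2n$ vortices on the unit square torus, with $n$ of each charge $\kappa_i=\pm1$. Let $\mathbb P$ be the uniform law on positions with all separations at least $a$, and keep $\eta=N\pi a^2/4$ fixed. The energy per vortex of Ref. [3] is

$$
\varepsilon=\frac1N\sum_{i<j}\kappa_i\kappa_j f(\mathbf r_i-\mathbf r_j),\qquad f(\mathbf r)=\sum_{\mathbf k\in\mathbb Z^2\setminus0}\frac{e^{2\pi i\mathbf k\cdot\mathbf r}}{\pi|\mathbf k|^2}. \tag{1}
$$

The microcanonical ensemble is $\mathbb P(\cdot\,|\,\Omega)$, where $\Omega=\{E\le\varepsilon\le(1+\delta)E\}$ and $\delta\in(0,1]$ is fixed. The tolerance used in Ref. [3] corresponds to $\delta\approx0.1$.

Let $e_\alpha$ be the nonconstant orthonormal sines and cosines, ordered by $\lambda_\alpha=|\mathbf k_\alpha|^2$. The functions $e_1,e_2$ depend on the coordinate $x_1$, and $e_3,e_4$ on $x_2$. Following Onsager [12], spread each charge over a disc of diameter $a$. The vorticity modes are then

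$$
Z_\alpha=\frac{\varphi_\alpha}{\sqrt N}\sum_i\kappa_ie_\alpha(\mathbf r_i),\qquad \varphi_\alpha=\frac{2J_1(\pi a|\mathbf k_\alpha|)}{\pi a|\mathbf k_\alpha|}.
$$

The discs are disjoint and $\nabla^2f=4\pi$ away from the origin, so spreading adds exactly $\pi a^2/4$ to each value of $f$ in Eq. (1). Hence

$$
\varepsilon=\sum_\alpha\frac{Z_\alpha^2-\varphi_\alpha^2}{2\pi\lambda_\alpha}+\frac{\pi a^2}8=:\frac{|Y|^2-4}{2\pi}+\varepsilon',\qquad Y=(Z_1,\dots,Z_4). \tag{2}
$$

The *shape* is $s=(Z_1^2+Z_2^2)/|Y|^2$. The lowest-shell vorticity is a translate of a multiple of $\sqrt s\cos2\pi x_1+\sqrt{1-s}\cos2\pi x_2$. Thus $s=1/2$ describes two opposite clusters, while $s=0,1$ describe two stripes carrying a parallel shear flow.

Let $S=S(\eta)$ be the isothermal compressibility of hard discs divided by its ideal-gas value. Define

$$
q(s)=\frac{S-2}{16}+\frac{3S-2}{8}\,s(1-s),\qquad K=e^{-2}\prod_{\alpha>4}\left(\frac{e^{-1/\lambda_\alpha}}{1-1/\lambda_\alpha}\right)^{1/2}. \tag{3}
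$$

**Theorem 1.** *Fix $0<\eta\le0.18$. Let $N\to\infty$ with $E\to\infty$ and $E/N\to0$. Statements (b)–(d) refer to $\mathbb P(\cdot\,|\,\Omega)$.*

*(a) Entropy.*

$$
\ln\mathbb P(\Omega)=-\pi E+\ln(\pi KE)+\ln\!\int_0^1e^{4\pi^2E^2q(s)/N}\,ds+o\!\left(1+E^2/N\right). \tag{4}
$$

*(b) Condensation. In probability, $\varepsilon/E\to1$, $|Y|^2/(2\pi E)\to1$, and $Z_\alpha/\sqrt E\to0$ for each $\alpha>4$. If $E\le N^{0.52}$, then $\varepsilon-E,Z_5,Z_6,\dots$ converge in law to independent variables. The first is exponential with rate $\pi$, and the limit of $Z_\alpha$ is centered Gaussian with variance $\lambda_\alpha/(\lambda_\alpha-1)$.*

*(c) Shape. If $E/\sqrt N\to\tau\in[0,\infty)$, then $s$ converges in law to the density on $[0,1]$ proportional to*

$$
\exp\!\left[\tfrac{\pi^2}{2}(3S-2)\,\tau^2\,s(1-s)\right]. \tag{5}
$$

*If $E/\sqrt N\to\infty$, then in probability $s\to1/2$ when $S>2/3$, and $\min(s,1-s)\to0$ when $S<2/3$.*

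*(d) Macroscopic energies. Suppose $S\ne2/3$ and $\rho>0$. Now hold $E/N$ fixed at any sufficiently small positive value. Except with probability exponentially small in $N$, the ratio $|Y|^2/(2\pi E)$ is within $\rho$ of $1$, and $s$ is within $\rho$ of a maximizer of $q$.*

**Theorem 2.** *For $0<\eta\le0.18$, $S$ is analytic and $S\ge1-4\eta$. For $1/8\le\eta\le3/20$, $S\le0.661$. The high-energy OKC of Theorem 1 therefore consists of two clusters for $\eta<1/12$ and of two stripes for $1/8\le\eta\le3/20$.*

Both theorems are proved in the Supplemental Material. The origin of the value $2/3$ is as follows. A weak lowest-shell field $h$ acting on the charges multiplies the local activity by $\cosh h$. With $\langle\cdot\rangle$ denoting the spatial mean, the logarithm of the partition function per vortex changes by

$$
\tfrac12\langle h^2\rangle-\tfrac1{12}\langle h^4\rangle+\tfrac S8\left(\langle h^4\rangle-\langle h^2\rangle^2\right)+\cdots . \tag{6}
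$$

The second term penalizes peaked fields, because the local charge polarization saturates. The third rewards them, because vortices can crowd into the peaks, and it is limited by the compressibility. Clusters are more peaked than stripes, and the two effects balance at $S/8=1/12$.

The leading entropy, the constant $K$ and the uncondensed modes do not depend on $\eta$. They agree with the Gaussian theory of coreless vortices [7,8]. Excluded area first appears in the term that selects the shape.

By Theorem 2, $3S-2$ changes sign in $[1/12,1/8)$. We have not proved that it does so only once. The truncated virial series $1/S\approx1+4\eta+9.38\eta^2+17.0\eta^3+26.7\eta^4$ [13] gives the nonrigorous estimate $\eta\approx0.098$ for the crossing. The parameters of Ref. [3] give $\eta=0.045$, on the cluster side, although the same series indicates that exclusion has already halved the coefficient in Eq. (5). Three times as many vortices in the same box give $\eta=0.136$, inside the proved stripe interval.

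These results concern the equilibrium ensemble with energy (1), and we prove nothing about Gross–Pitaevskii dynamics. For healing length $\xi$, the mean-square Mach number of the condensed flow is about $8\eta\varepsilon(\xi/a)^2$. A vortex-only description of an atomic gas therefore needs large $a/\xi$ at large $\varepsilon$. For the choice $a=2\pi\xi$ of Ref. [3] it is limited to moderate energies, where limit theorems serve only as a guide.

In summary, the minimum separation is a control parameter of the vortex ensemble. It leaves spectral condensation intact while changing the symmetry of the condensate. Equation (5) predicts this change without adjustable parameters and can be tested by the sampling method of Ref. [3].

---

# Supplemental Material

Positive constants $c,C$ may change from line to line. They may depend on $\eta$, $\delta$ and other fixed parameters, but not on $N$ or $E$.

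## I. Thermodynamics of the exclusion discs

Write $b=\pi a^2$, and let $B_v$ be the disc of radius $a$ about $v$. Let $\Xi(z)$ be the hard-disc grand partition function on the torus with activity $z(\mathbf r)$, and let $\mathcal N$ be the particle number. We use the fact that this gas is stochastically dominated by the Poisson process of intensity $z$ [14].

### A. Analyticity

**Lemma 1.** *For $y_0<e$ there is a complex neighborhood $U$ of $[0,y_0]$ with the following property. For all $a<1/4$, if $bz(\cdot)$ takes values in $U$, then $\Xi(z)\ne0$ and $|\ln\Xi(z)|\le C/b$.*

This is due to Michelen and Perkins in the plane [15]. We repeat their argument for the torus.

*Proof.* Set $\rho_z(v)=bz(v)\,\Xi(z1_{B_v^c})/\Xi(z)$. Let $z_w$ be $z$ restricted to the points at least as far from $v$ as $w$ is. Delete a growing disc about $v$ and differentiate $\ln\Xi$ in its radius. Provided no restriction of $z$ has $\Xi=0$, this gives

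$$
\rho_z(v)=bz(v)\exp\Big[-\frac1b\int_{B_v}\rho_{z_w}(w)\,dw\Big],\qquad \ln\Xi(z)=\frac1b\int\rho_{z_w}(w)\,dw .
$$

Consider the convex set $\mathcal D=\{x+ix':-\delta_1\le x\le3,\ |x'|\le\delta_1(1+x)\}$. For real $y\in[0,y_0]$ and $w=x+ix'\in\mathcal D$,

$$
|\mathrm{Im}\,ye^{-w}|-\delta_1(1+\mathrm{Re}\,ye^{-w})\le\delta_1\left[yxe^{-x}-1+O(\delta_1^2)\right].
$$

This is negative for small $\delta_1$, because $yxe^{-x}\le y_0/e<1$. Hence, for a sufficiently thin convex neighborhood $U$, the maps $w\mapsto ye^{-w}$ with $y\in U$ send $\mathcal D$ into a compact subset of its interior.

Now scale $z$ up from zero. While the densities of all restrictions lie in $\mathcal D$, we have $|\ln\Xi|\le C/b$, so these densities vary uniformly continuously. The recursion keeps them away from $\partial\mathcal D$, so they never leave $\mathcal D$. ∎

Removing a region lowers $\ln\Xi$ by at most its area times $\sup z$. Cut the torus into small squares separated by corridors of width $a$. For a fixed continuous profile $bz(\cdot)\ge0$, this gives $b\ln\Xi(z)\to\int p(bz(\mathbf r))\,d\mathbf r$ as $a\to0$, where $p$ is the reduced infinite-volume pressure.

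By Lemma 1 and Vitali's theorem, derivatives converge as well. For constant $y=bz<e$ and continuous $g$,

$$
4\eta=yp'(y),\qquad S=\frac{d\ln\eta}{d\ln y},\qquad \frac{\mathrm{Var}\sum_ig(\mathbf r_i)}{\mathbb E\mathcal N}\to S\langle g^2\rangle . \tag{S1}
$$

### B. Proof of Theorem 2

For a configuration $\Gamma$, let $\mathcal F$ be the set where another center fits, and put $\nabla_rF=F(\Gamma\cup r)-F(\Gamma)$. The birth–death generator

$$
\mathcal LF=z\int_{\mathcal F}\nabla_rF\,dr-\sum_{r\in\Gamma}\nabla_rF(\Gamma\setminus r)
$$

is bounded and self-adjoint, with Dirichlet form $\mathcal E(F,F)=z\,\mathbb E\int_{\mathcal F}(\nabla_rF)^2dr$.

We first recall the spectral gap argument of Refs. [16,17]. For $r\in\mathcal F$,

$$
-\nabla_r\mathcal LF=\nabla_rF+z\int_{\mathcal F\cap B_r}\nabla_wF\,dw-\mathcal L^{(r)}\nabla_rF ,
$$

where $\mathcal L^{(r)}$ is the generator with $B_r$ removed. Multiply by $z\nabla_rF$, integrate over $\mathcal F$ and average. The last term contributes a nonnegative amount. The Fourier coefficients of $1_{B_0}$ are at least $-0.133\,b$, since $2J_1(x)/x>-0.133$. Therefore

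$$
\mathbb E(\mathcal LF)^2\ge(1-0.133y)\,\mathcal E(F,F),
$$

and the spectral gap is at least $1-0.133y$.

Let $\mu(dx)$ be the spectral measure of $\mathcal N$ for $-\mathcal L$, multiplied by $x/\mathbb E\mathcal N$. It is a probability measure, because $\mathcal E(\mathcal N,\mathcal N)=\mathbb E\mathcal N$. Let $\mathbb E^0$ denote expectation given $0\in\mathcal F$, and let $A=|\mathcal F\cap B_0|/b\in[0,1]$. From $\mathcal L\mathcal N=z|\mathcal F|-\mathcal N$ we obtain

$$
\frac{\mathrm{Var}\,\mathcal N}{\mathbb E\mathcal N}=\int\frac{d\mu}x,\qquad\int x^k\,d\mu=\mathbb E^0(1+yA)^k\quad(k=1,2). \tag{S2}
$$

*Lower bound.* Jensen's inequality gives $S\ge1/(1+y)$, a classical bound of Ginibre [18]. A union bound gives $4\eta/y=\Pr(0\in\mathcal F)\ge1-4\eta$. Thus $y\le4\eta/(1-4\eta)$ and $S\ge1-4\eta$. In particular, $\eta$ increases strictly with $y$, and $\eta\le0.18$ corresponds to $y\le18/7<e$. Analyticity follows from Lemma 1.

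*Upper bound.* Choose $0<\gamma\le1-0.133y$ and $\ell$ with $\ell+\gamma/2\ge1+y$. For $x\ge\gamma$,

$$
\frac1x\le\frac1x+\frac{(x-\gamma)(x-\ell)^2}{x\gamma\ell^2}=\frac1\ell-\frac\gamma{4\ell^2}+\frac{(\ell+\gamma/2-x)^2}{\gamma\ell^2}.
$$

By (S2), it remains to bound $\mathbb E^0(\ell+\gamma/2-1-yA)^2$. The integrand is an increasing function of the configuration. We may therefore replace the gas by a Poisson process of intensity $z$ outside $B_0$.

For $|w|=2a\cos(\vartheta/2)$, the overlap fraction is $\varsigma(w)=|B_w\cap B_0|/b=(\vartheta-\sin\vartheta)/\pi$. Integration over $0\le\vartheta\le2\pi/3$ gives

$$
c_1=\frac1b\int_{|w|>a}\varsigma\,dw=\frac{3\sqrt3}{4\pi},\qquad c_2=\frac1b\int_{|w|>a}\varsigma^2\,dw=\frac{\sqrt3\pi-9/2}{\pi^2}.
$$

For the Poisson process, Jensen's inequality gives $\mathbb EA\ge e^{-c_1y}$. The Poincaré inequality $\mathrm{Var}\,A\le z\int\mathbb E(\nabla_wA)^2dw$ [19] gives $\mathrm{Var}\,A\le c_2y$. Hence

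$$
S\le\frac1\ell-\frac\gamma{4\ell^2}+\frac{(\ell+\gamma/2-1-ye^{-c_1y})^2+c_2y^3}{\gamma\ell^2}. \tag{S3}
$$

The right side is convex in $y$ on each interval below, so only the endpoints need checking. Here $c_1=0.41350\ldots$ and $c_2=0.09538\ldots$, both to five decimals.

| Interval of $y$ | $\gamma$ | $\ell$ | Endpoint values of (S3), rounded up |
|---|---|---|---|
| $[0.78,\,1.1]$ | 0.85 | 1.7 | 0.661, 0.641 |
| $[1.1,\,1.5]$ | 0.80 | 2.1 | 0.650, 0.659 |

Finally, keeping only the terms with zero or one center in $B_0$ gives

$$
\frac y{4\eta}=\frac{\Xi(z)}{\Xi(z1_{B_0^c})}\ge1+y\,\mathbb E^0A\ge1+ye^{-c_1y}.
$$

So $\eta<1/8$ at $y=0.78$. At $y=1.5$ we have $4\eta\ge y/(1+y)$, so $\eta\ge3/20$. ∎

## II. Response to a lowest-shell field

Choose the constant activity $z_N$ for which $\mathbb E\mathcal N=N$. Then $bz_N$ converges to the value of $y$ corresponding to $\eta$. By Lemma 1 and Cauchy's estimates, for small $\|g\|_\infty$,

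$$
\Psi(g):=\frac1N\ln\frac{\Xi(z_Ne^g)}{\Xi(z_N)}=\langle g\rangle+\tfrac12Q_N(g)+O(\|g\|_\infty^3), \tag{S4}
$$

where $Q_N$ is a quadratic form with $Q_N(g)\le C\|g\|_\infty^2$. By (S1), $Q_N(g)\to S\langle g^2\rangle$, uniformly on bounded sets of trigonometric polynomials of fixed degree.

**Lemma 2.** *Let $u\in\mathbb R^4$ with $|u|^2=o(N)$, and put $s_u=(u_1^2+u_2^2)/|u|^2$. Then*

$$
\ln\mathbb E\,e^{u\cdot Y}=\frac{|u|^2}2+\frac{|u|^4}Nq(s_u)+o\!\left(1+\frac{|u|^4}N\right).
$$

*Proof.* Write $u\cdot Y=\sum_i\kappa_ih(\mathbf r_i)$ with $h=\varphi_1N^{-1/2}\sum_{\alpha\le4}u_\alpha e_\alpha$. Consider the two-species gas with activities $\frac12z_Ne^{\sigma\pm h}$, where $\sigma$ is a constant. Let $\Pi_h$ be its probability of having $N_+=N_-=n$. Its partition function is $\Xi(z_Ne^\sigma\cosh h)$, so

$$
\mathbb E\,e^{u\cdot Y}=\exp\{N[\Psi(\sigma+\ln\cosh h)-\sigma]\}\;\Pi_h/\Pi_0 , \tag{S5}
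$$

where $\Pi_0$ is taken at $\sigma=h=0$. Choose $\sigma$ to minimize the exponent. Then $\sigma=O(\|h\|_\infty^2)$ and $\mathbb E\mathcal N=N$. Translation by $(\frac12,\frac12)$ reverses $h$, so both species have mean $n$.

We claim that $\Pi_h\sim1/(\pi N\sqrt S)$. Lemma 1 bounds the third derivatives of the logarithmic characteristic function of $(N_+,N_-)$ by $CN$ near the origin. Thus $(N_++N_--N)/\sqrt N$ and $(N_+-N_-)/\sqrt N$ converge to independent Gaussians with variances $S$ and $1$.

To make this limit local, choose $cN$ cells of diameter $a/2$ at mutual distances exceeding $2a$. Given the exterior configuration, their contents are independent. A cell with no exterior center within distance $a$ is empty, positive or negative, each with probability at least $c$. It therefore multiplies the modulus of the characteristic function at $\vartheta\in[-\pi,\pi]^2$ by at most $1-c|\vartheta|^2$. Poisson domination bounds the whole characteristic function by $e^{-cN|\vartheta|^2}$. Fourier inversion and dominated convergence prove the claim, so $\Pi_h/\Pi_0\to1$.

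Insert $\ln\cosh h=h^2/2-h^4/12+O(h^6)$ in (S4) and minimize over $\sigma$. This gives Eq. (6) with error $o(\|h\|_\infty^4)$. The lemma follows from

$$
\langle h^2\rangle=\frac{|u|^2}N\left[1+O(1/N)\right],\qquad\langle h^4\rangle=\langle h^2\rangle^2\left[\tfrac32+3s_u(1-s_u)\right]. \qquad∎
$$

## III. Estimates at fixed positions

Set

$$
R^2=2\pi E,\qquad\theta=R^2/N\to0,\qquad\chi=1+R^4/N,\qquad w_\alpha=1/(\pi\lambda_\alpha).
$$

Note that $\chi=o(E)$. By passing to subsequences we may assume either the *low range* $E\le N^{0.52}$ or the *high range* $E>N^{0.52}$.

### A. Regular configurations

Let $X=(\mathbf r_1,\dots,\mathbf r_N)$ be uniform on admissible positions. Put $\kappa_i=-\kappa_{n+i}=\sigma_i$, where $\sigma_1,\dots,\sigma_n$ are independent fair signs. This reproduces the law of the charge configuration, and

$$
Z_\alpha=\sum_{i\le n}\sigma_iv_{i\alpha},\qquad v_{i\alpha}=\varphi_\alpha N^{-1/2}\,[e_\alpha(\mathbf r_i)-e_\alpha(\mathbf r_{n+i})].
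$$

Define $G=v^{\mathsf T}v$ and $t(X)=\sup_{\alpha,\beta}|G_{\alpha\beta}-\varphi_\alpha^2\delta_{\alpha\beta}|\le C$. The spread charges occupy disjoint discs of area $\eta/N$, so Bessel's inequality gives $\|G\|\le2/\eta$.

We have $w_\alpha\asymp1/\alpha$ and $|\varphi_\alpha|\le C\min\{1,(N/\alpha)^{3/4}\}$. Splitting the modes at $\alpha\approx t^{-2}$ and at $\alpha=N^4$, respectively, gives

$$
\begin{aligned}
\Delta&:=\|w^{1/2}(G-\varphi^2)w^{1/2}\|\le Ct^{0.9},\\
D&:=\sum_\alpha w_\alpha|G_{\alpha\alpha}-\varphi_\alpha^2|\le C(t\ln N+1/N).
\end{aligned} \tag{S6}
$$

Here $w$ and $\varphi$ denote diagonal operators. We next show that

$$
\mathbb P(t>x)\le N^Ce^{-cNx^2}. \tag{S7}
$$

We may assume $x\ge N^{-1/2}$, so only indices up to $N^4$ matter. Each $G_{\alpha\beta}$ consists of a one-body average and cross terms of the form $N^{-1}\sum_ie_\alpha(\mathbf r_i)e_\beta(\mathbf r_{n+i})$.

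For one-body averages, Chernoff's bound, (S4) and $\Pi_0\ge c/N$ give the tail $CNe^{-cNx^2}$. Given the unlabeled positions, a cross term is a function of a uniform permutation, and a transposition changes it by $O(1/N)$. It therefore has tail $Ce^{-cNx^2}$ about its conditional mean [20]. That mean is a multiple of a product of one-body averages, up to $O(1/N)$. A union bound proves (S7).

Call $X$ *regular* if $t\le t_N:=\theta^{2/3}+N^{-0.4}$. For $t\ge t_N$ we have $R^2t^{0.9}=o(Nt^2)$. Summing (S7) over dyadic ranges gives

$$
\mathbb E\big[e^{CR^2t^{0.9}};\ X\text{ irregular}\big]\le e^{-cNt_N^2},\qquad Nt_N^2\gg\chi+\ln N. \tag{S8}
$$

For regular $X$, $D\to0$ in the low range, and $D=o(\chi)$ in both ranges.

Let $\mathcal Z_X(u)=\mathbb E[e^{u\cdot Y}|X]$, which is at most $e^{|u|^2(1+4t)/2}$. By (S8) and Lemma 2,

$$
\mathbb E[\mathcal Z_X(u);\ X\text{ regular}]=(1+o(1))\,\mathbb E\,e^{u\cdot Y}\qquad(|u|=R). \tag{S9}
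$$

### B. Exponential moments

For fixed $X$, let $\mathbb P_u$ be the law of the signs tilted by $e^{u\cdot Y}$. Extend $u$ by $u_\alpha=0$ for $\alpha>4$. Under $\mathbb P_u$ the signs are independent, with means $m_i=\tanh(u\cdot v_i)$. Write $\bar Z_\alpha=\sum_im_iv_{i\alpha}$.

Suppose $|u|\le2R$. Then $m_i=u\cdot v_i+O(\theta^{3/2})$, so $\|\bar Z-Gu\|_{\ell^2}\le CR\theta$. For regular $X$, (S6) gives

$$
\sum_\alpha w_\alpha(\bar Z_\alpha-u_\alpha)^2\le d^2:=CR^2(\theta^{1.2}+N^{-0.72})=o(\chi). \tag{S10}
$$

In the low range, $d\le N^{-c}$.

Let $0\le\beta_\alpha\le Cw_\alpha$, and suppose that $B=\beta^{1/2}G\beta^{1/2}$ has norm less than one. Then

$$
\ln\mathbb E_u\,e^{\frac12\sum_\alpha\beta_\alpha(Z_\alpha^2-G_{\alpha\alpha})}\le C\ln\frac e{1-\|B\|}+\frac{\sum_\alpha\beta_\alpha\bar Z_\alpha^2}{2(1-\|B\|)}. \tag{S11}
$$

To prove this, linearize the squares by a Gaussian integral and use Hoeffding's bound $\mathbb E_ue^{x(\sigma_i-m_i)}\le e^{x^2/2}$. The Gaussian integral then gives at most the last term of (S11) plus $-\frac12\mathrm{tr}[\ln(1-B)+B]$. This trace is at most $C\,\mathrm{tr}(B^2)\ln[e/(1-\|B\|)]$, and $\mathrm{tr}(B^2)\le\|G\|^2\sum_\alpha\beta_\alpha^2\le C$.

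We use (S11) in three ways.

1. Take $u=0$ and $\beta_\alpha=w_\alpha(1-1/N)/(1/\pi+\Delta)$. For every $X$ and $E\le E'\le2E$,
$$
\mathbb P(\varepsilon\ge E'\,|\,X)\le N^Ce^{-\pi E'+C\Delta E'}. \tag{S12}
$$
With (S8), this gives $\mathbb P(\Omega,\ X\text{ irregular})\le e^{-\pi E-cNt_N^2}$.

2. Fix $\rho\in(0,1)$ and let $X$ be regular. Take $u=0$ and the weights corresponding to the exponent $(\pi-\rho/2)\varepsilon+\varepsilon'$. Since $\lambda_5=2$, the norm $\|B\|$ stays bounded away from one. Thus
$$
\mathbb P(\varepsilon\ge E,\ \varepsilon'\ge\rho E\,|\,X)\le Ce^{CD}e^{-\pi E-\rho E/2}. \tag{S13}
$$

3. For regular $X$, $|u|\le2R$ and $0\le\beta\le6<2\pi$,
$$
\mathbb E_u\,e^{\beta\varepsilon'}\le Ce^{C(D+d^2)}=Ce^{o(\chi)}. \tag{S14}
$$
The right side is bounded in the low range.

Two elementary bounds complete the list. Equation (2) gives $\varepsilon'\ge-C\ln N$. For regular $X$ and fixed $\rho>0$, Hoeffding's inequality and (S10) give

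$$
\mathbb P_u(|Y-u|>\rho R)\le Ce^{-c\rho^2R^2}. \tag{S15}
$$

## IV. Local limit for the energy

Work in the low range, along any sequence of regular $X$ and unit vectors $\omega\in\mathbb R^4$. Put $u=R\omega$ and $\zeta=\varepsilon-E$. For fixed $M$, let $T=(\varepsilon',Z_5,\dots,Z_M)$. Define $T_\infty$ in the same way from independent standard Gaussians $g_\alpha$, with

$$
\varepsilon'_\infty=\tfrac12\sum_{\alpha>4}w_\alpha(g_\alpha^2-1).
$$

**Lemma 3.** *Let $\psi$ be continuous and integrable, with compactly supported Fourier transform. For $\beta\in\{0,5\}$ and any fixed real vector $\vartheta$,*

$$
R\,\mathbb E_u\big[\psi(\zeta)e^{\beta\varepsilon'+i\vartheta\cdot T}\big]\to\sqrt{\frac\pi2}\,\Big(\int\psi\Big)\,\mathbb E\,e^{\beta\varepsilon'_\infty+i\vartheta\cdot T_\infty}.
$$

*Proof.* Put $\xi_i=\sigma_i-m_i$ and $H=vwv^{\mathsf T}$. Then $\varepsilon$ equals $\sum_{i<j}H_{ij}\sigma_i\sigma_j$ plus a function of $X$. From $\|G\|\le C$ we obtain

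$$
\sum_jH_{ij}^2\le C/N,\qquad H_{ii}\le C(\ln N)/N.
$$

The same bounds hold for the matrix $H'$ built from the modes $\alpha>4$.

*Step 1: convergence in law.* By Lindeberg's theorem and (S10), any finite set of the variables $Z_\alpha-u_\alpha$ converges to independent standard Gaussians.

Consider the part of $\varepsilon'$ coming from modes $\alpha>M'$, and expand it in the $\xi_i$. Its mean is $O(D+d^2+\theta\ln N+1/N)\to0$. Its variance is at most $C\sum_{\alpha>M'}w_\alpha^2+o(1)$. Letting $M'\to\infty$ shows that $T\to T_\infty$ in law, independently of the limit of $Y-u$.

By Eq. (2), $\zeta/R-\omega\cdot(Y-u)/\pi\to0$ in probability. So $\zeta/R$ converges to a Gaussian of variance $1/\pi^2$, independent of $T_\infty$.

*Step 2: decay of the characteristic function.* Let $\Phi=\beta\varepsilon'+i\vartheta\cdot T+i\nu\zeta$ with $\nu$ bounded, and put $x=R|\nu|$. We show that, for $x$ above a large constant,

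$$
|\mathbb E_ue^\Phi|\le Cx^{-3/2}. \tag{S16}
$$

The argument decouples a block of variables, in the spirit of Götze [21].

We have $\sum_i(\omega\cdot v_i)^2\to1$, and each term is at most $C/N$. So at least $cn$ indices satisfy $|\omega\cdot v_i|\ge c/\sqrt N$. Averaging over subsets of these indices gives a block $I$ of size $\lceil nx^{-3/2}\rceil$ with

$$
\sum_{i\ne j\in I}(H_{ij}^2+H_{ij}'^2)\le Cx^{-3}.
$$

Write

$$
\Phi=\Phi_0+\sum_{i\in I}\xi_i(L_i'+i\nu L_i)+Q .
$$

Here $Q$ collects the products of two distinct variables in $I$, while $\Phi_0,L_i,L_i'$ depend only on the variables outside $I$. Explicitly,

$$
L_i=\sum_{j\ne i}H_{ij}m_j+\sum_{j\notin I}H_{ij}\xi_j .
$$

By (S10), the first sum is $u\cdot v_i/\pi+o(N^{-1/2})$. By Hoeffding's inequality, the second is $O(N^{-1/2})$ in every $L^p$. In the same way, $L_i'=O(N^{-1/2})$ in every $L^p$.

Fix a small $c'$, and call $i$ *good* if

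$$
|L_i'|+|\nu|\,|L_i-u\cdot v_i/\pi|\le c'x/\sqrt N .
$$

By Markov's inequality, at least half of $I$ is good, except on an event $\mathcal B$ of probability at most $C_px^{-p}$ for every $p$.

For good $i$, the coefficient of $\xi_i$ tends to zero and has imaginary part of order $x/\sqrt N$. Averaging over $\xi_i$ therefore gains a factor $1-cx^2/N$ relative to the average of the modulus. It follows that

$$
|\mathbb E_ue^{\Phi-Q}|\le\mathbb E_u\big[e^{\beta\varepsilon'+|Q|}\,(e^{-c\sqrt x}+1_{\mathcal B})\big].
$$

We also have $|\mathbb E_u(e^\Phi-e^{\Phi-Q})|\le\mathbb E_u[e^{\beta\varepsilon'}|Q|e^{|Q|}]$.

For fixed $p$ and large $x$, the Hanson–Wright inequality [22] gives $\|Q\|_p\le C_px^{-3/2}$ and $\mathbb E_ue^{p|Q|}\le C_p$. Hölder's inequality and the bound $\mathbb E_ue^{6\varepsilon'}\le C$ from (S14) now prove (S16).

*Step 3: inversion.* Write $\psi(\zeta)=\int\hat\psi(\nu)e^{i\nu\zeta}d\nu$ and substitute $\nu=x/R$. Step 1 and (S14) give pointwise convergence of the integrand, and (S16) gives domination. The resulting constant is $\hat\psi(0)\int e^{-x^2/2\pi^2}dx=\sqrt{\pi/2}\int\psi$. ∎

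Take $\psi$ to be a sum of two shifted Fejér kernels, chosen so that $\psi(\zeta)\ge c/(1+\zeta^2)$. Apply Lemma 3 to its modulations $\psi(\zeta)e^{ik\zeta}$. Lévy's continuity theorem gives weak convergence of finite measures in the variables $(\zeta,T)$:

$$
R\,\psi(\zeta)(1+e^{5\varepsilon'})\,d\mathbb P_u\ \Longrightarrow\ \sqrt{\pi/2}\;\psi(\zeta)(1+e^{5\varepsilon'_\infty})\,d\zeta\,d\mathbb P_\infty , \tag{S17}
$$

where $\mathbb P_\infty$ is the law of $T_\infty$.

## V. Proof of Theorem 1

### A. Averaging over condensate directions

Let $d\omega$ be the uniform probability measure on the unit sphere of $\mathbb R^4$. Under this measure, $s_\omega$ is uniform on $[0,1]$. Define the increasing function

$$
\Theta(r)=\int e^{Rr\omega_1}d\omega=\frac{2I_1(Rr)}{Rr}\sim\sqrt{\frac2\pi}\,\frac{e^{Rr}}{(Rr)^{3/2}} .
$$

Let $\Omega_*=\Omega\cap\{X\text{ regular},\ \varepsilon'\le E/2\}$. For bounded $F$ we have the exact identity

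$$
\mathbb E[F;\Omega_*]=\int d\omega\;\mathbb E\left\{\mathcal Z_X(R\omega)\,\mathbb E_{R\omega}\!\left[\frac{F\,1_{\Omega_*}}{\Theta(|Y|)}\right]\right\}. \tag{S18}
$$

By (S8), (S12) and (S13), $\mathbb P(\Omega\setminus\Omega_*)\le e^{-\pi E-\Lambda_N}$ for some $\Lambda_N\gg\chi$. We call such a quantity *negligible*.

Equation (2) reads $|Y|^2=R^2+4+2\pi(\zeta-\varepsilon')$. On $\Omega_*$, the number $x=(\zeta-\varepsilon'_+)/E$ lies in $[-\frac12,1]$, where $\sqrt{1+x}\ge1+\min(0.4x,0.6x)$. Since $|Y|\ge R\sqrt{1+x}$,

$$
1/\Theta(|Y|)\le CR^3e^{-R^2-2\zeta+4\varepsilon'_+}. \tag{S19}
$$

Combine this with (S14), (S15), Hölder's inequality and Lemma 2. For each fixed $\rho>0$, the part of (S18) with $|Y-R\omega|>\rho R$ is then negligible. Hence the direction $\hat Y=Y/|Y|$ may be replaced by $\omega$ in continuous observables.

### B. Low range

For bounded $\zeta$ and $\varepsilon'$,

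$$
1/\Theta(|Y|)\sim\sqrt{\pi/2}\,R^3e^{-R^2-2-\pi\zeta+\pi\varepsilon'} .
$$

By (S19), $R^{-3}e^{R^2}1_{\Omega_*}/\Theta$ is at most a constant times the weight $\psi(\zeta)(1+e^{5\varepsilon'})$ in (S17). So for bounded continuous $F(\hat Y,\zeta,T)$, the inner expectation in (S18) equals

$$
R^2e^{-R^2-2}\left\{\frac\pi2\int_0^\infty e^{-\pi\zeta}\,\mathbb E\big[e^{\pi\varepsilon'_\infty}F(\omega,\zeta,T_\infty)\big]\,d\zeta+o(1)\right\}. \tag{S20}
$$

This is uniform in $\omega$ and regular $X$, because the sequences in Sec. IV were arbitrary.

A Gaussian integral gives $e^{-2}\,\mathbb Ee^{\pi\varepsilon'_\infty}=K$. For $F=1$, (S20) is therefore $\pi KEe^{-R^2}(1+o(1))$. By (S9) and Lemma 2, the remaining factor in (S18) is

$$
\exp[\pi E+R^4q(s_\omega)/N+o(\chi)].
$$

This proves (a).

The weight $e^{-\pi\zeta+\pi\varepsilon'_\infty}$ makes $\zeta$ exponential with rate $\pi$. It changes the variance of $g_\alpha$ to $(1-1/\lambda_\alpha)^{-1}$ and preserves independence. This proves (b).

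The direction $\omega$ has weight $\exp[R^4q(s_\omega)/N+o(\chi)]$. For bounded $\chi$ this gives Eq. (5). For $\chi\to\infty$ it concentrates on the maximizers of $q$. This proves (c).

### C. High range

Now $\chi\ge N^{0.04}$, so powers of $N$ are $e^{o(\chi)}$. Let $\mathcal I\subset[0,1]$ be closed. Use (S14), (S19) and Lemma 2 in (S18), with $\hat Y$ replaced by $\omega$ as above. This gives

$$
\mathbb P(\Omega,\ s\in\mathcal I)\le\exp\Big[-\pi E+\frac{R^4}N\max_{\mathcal I}q+o(\chi)\Big]. \tag{S21}
$$

For the lower bound, choose $\omega$ maximizing $q(s_\omega)$ and fix a regular $X$. Put $\Lambda(r)=\ln\mathcal Z_X(r\omega)$. On $[0,2R]$ we have $\Lambda''=1+o(1)$, and (S10) gives $\Lambda'(R)=R+O(d)$. So there is $r=R+O(d)$ with

$$
\Lambda'(r)=R,\qquad\Lambda(r)-rR\ge\Lambda(R)-R^2-Cd^2 .
$$

Under $\mathbb P_{r\omega}$, the variable $\omega\cdot Y$ has mean $R$ and variance $1+o(1)$. It is a sum of independent terms of size $O(N^{-1/2})$. Set $\ell=N^{0.01}/R$, so that $N^{-1/2}\ll\ell\ll1$. The Berry–Esseen theorem gives

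$$
\mathbb P_{r\omega}(R+\ell\le\omega\cdot Y\le R+2\ell)\ge c\ell .
$$

On this event $|Y|^2\ge R^2+2N^{0.01}$. Since $\varepsilon'\ge-C\ln N$, this forces $\varepsilon\ge E$. By (S14) and (S15), the event $\varepsilon>(1+\delta)E$ has probability at most $e^{-cE}\ll\ell$. Undoing the tilt gives

$$
\mathbb P(\Omega\,|\,X)\ge c\ell\,e^{\Lambda(r)-r(R+2\ell)}\ge\mathcal Z_X(R\omega)\,e^{-R^2-o(\chi)} .
$$

Average over regular $X$, using (S9) and Lemma 2. The result matches (S21) with $\mathcal I=[0,1]$, which proves (a). Dividing (S21) by this lower bound proves (c).

For fixed $\rho\in(0,1)$, (S12) and (S13) show that the parts of $\Omega$ with $\varepsilon\ge(1+\rho)E$ or $\varepsilon'\ge\rho E$ are negligible. Together with Eq. (2) and $\ln N=o(E)$, this proves (b).

### D. Macroscopic energies

Fix $\rho>0$ and suppose $S\ne2/3$. Section V C shows that, along every high-range sequence with $E/N\to0$, the conclusion of (d) eventually fails with probability at most $e^{-c_\rho E^2/N}$. The constant $c_\rho>0$ depends on $\rho$ and on the gap in $q$, but not on the sequence.

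Suppose this bound were violated for infinitely many $N$ at each of a sequence of fixed ratios $E/N$ tending to zero. Choosing one sufficiently large $N$ for each ratio would give a high-range sequence with $E/N\to0$ that violates the bound. This contradiction proves (d). ∎
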